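# How many Markov states does a semi-Markov process need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a semi-Markov process with $C^s$ intensities can be approximated, in total variation on path space, by a function of a time-homogeneous Markov chain with $n$ states. For time-homogeneous targets, and in particular for phase-type approximation of a lifetime, the optimal worst-case error has exact order $(n\log n)^{-s/2}$. For time-inhomogeneous targets it is $n^{-s/2}$ up to logarithmic factors. The lower bound comes from a property of all finite continuous-time Markov chains: during $[T,2T]$, the law of an $n$-state chain stays within $\varepsilon$ of a linear space of dimension $O(\sqrt{n\log(n/\varepsilon)})$, whatever the rates. The same method bounds every hitting-time density by $88\sqrt n/t$. We also prove the denseness conjecture of Ahmad, Bladt and Furrer.

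## 1. Introduction

### The problem

Fix a finite set $\mathcal J$, a set $\mathcal E$ of allowed transitions $(i,j)$ with $i\ne j$, and an initial state $i_0$ from which some transition is allowed. Fix $s>0$ and $R>1$.

Let $\mathcal S^s$ be the class of semi-Markov processes started in $i_0$ with duration zero whose intensities $\lambda_{ij}(t,u)$, at time $t$ and duration $u$, vanish off $\mathcal E$ and satisfy
$$\lambda_{ij}\ge 1/R,\qquad \|\lambda_{ij}\|_{C^s(\mathbb R^2)}\le R\qquad ((i,j)\in\mathcal E).$$
Here $C^s$ is the Hölder space. For integer $s$ we only ask that the derivatives of order $s-1$ be Lipschitz. Let $\mathcal S^s_{\rm hom}$ be the subclass whose intensities do not depend on $t$.

Let $\mathcal M_n$ consist of all processes $\phi(X_t)$, where $X$ is a time-homogeneous continuous-time Markov chain with at most $n$ states and $\phi$ maps its states to $\mathcal J$. The graph, rates and initial law of $X$ are unrestricted. Put
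$$\Delta_n(Z)=\inf_{Y\in\mathcal M_n}d_{TV}\big((Z_t)_{t\le1},(Y_t)_{t\le 1}\big).$$
In insurance terms, $d_{TV}$ is the largest valuation error over all policies with discounted payoff in $[0,1]$. When $\mathcal E$ is a single transition, this is the classical problem of approximating a lifetime by a phase-type distribution.

### Previous results

Bladt, Minca and Peralta [3], extending [4], approximate a semi-Markov process using a Poisson grid of rate $\gamma$. On a bounded horizon their chain effectively has $n\asymp\gamma^2$ states. For Lipschitz intensities, which they allow to vanish, their estimates have order $\gamma^{-1/2+\varepsilon}$, that is, $n^{-1/4+\varepsilon}$. These estimates concern Skorokhod distance and transition probabilities.

For a single density, Erlang mixtures give the rate $n^{-s/2}$ when $s\le1$ [16]. Lorentz [9] obtained this exponent for all $s$ in the related problem of polynomials with nonnegative Bernstein coefficients.

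The classical restrictions on phase-type laws of order $n$ are the variance bound of Aldous and Shepp [2], its strengthening by O'Cinneide [13], and the eigenvalue bound of Dmitriev and Dynkin [7]; see also the problem list [14]. They do not determine an approximation rate for smooth positive densities. Counting parameters suggests $n^{-s}$, and trigonometric approximation attains that rate if the sign constraints on a generator are dropped. I know of no earlier lower bound with the correct exponent.

### New results

Throughout, $c$ and $C$ are positive constants depending at most on $s$, $R$ and $|\mathcal J|$.

**Theorem 1.** For every $s>0$ and $n\ge2$:

(a) $\displaystyle c\,(n\log n)^{-s/2}\le\sup_{Z\in\mathcal S^s_{\rm hom}}\Delta_n(Z)\le C\,(n\log n)^{-s/2}$.

(b) $\displaystyle c\,(n\log n)^{-s/2}\le\sup_{Z\in\mathcal S^s}\Delta_n(Z)\le C\,n^{-s/2}(\log n)^{3+4s}$.

Thus the number of phases needed for accuracy $\varepsilon$ has exact order $\varepsilon^{-2/s}/\log(1/\varepsilon)$. The upper bound in (a) uses Erlang mixtures, so no other architecture improves on them by more than a constant in the worst case. By (b), joint dependence on time and duration does not change the exponent. I leave the logarithmic gap in (b) open.

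The lower bound rests on a structural result. A *subgenerator* is a matrix with nonnegative off-diagonal entries and nonpositive row sums.

**Theorem 2.** Let $Q$ be any $n\times n$ subgenerator, $\alpha$ a probability row vector, and $\mu_t=\alpha e^{tQ}$.

(a) For every $T>0$ and integer $k\ge1$ there is a subspace $V\subset\mathbb R^n$ with $\dim V\le k$ and
$$\sup_{T\le t\le2T}\operatorname{dist}_{\ell^1}(\mu_t,V)\le 6n\exp\Big(-\frac{k^2}{320\,n}\Big).$$

(b) The absorption density $f(t)=-\mu_tQ\mathbf 1$ satisfies $f(t)\le88\sqrt n/t$ for all $t>0$.

(c) For $0<\theta\le1$, at most $22\,\theta n$ nonzero eigenvalues of $Q$, counted with multiplicity, satisfy $|\operatorname{Re}\lambda|\le\theta|\lambda|$.

The order $k^2/n$ of the exponent in (a), and the orders in (b) and (c), are optimal. In discrete time, Norris, Peres and Zhai [12] bound hitting probabilities by $n/t$ in general and by $\sqrt{2n}/t$ for reversible chains (for $t\ge4n+4$). Part (b) shows that in continuous time the order $\sqrt n/t$ needs no reversibility. Part (c) extends the Dmitriev–Dynkin bound, up to a constant, from one eigenvalue to any number.

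Finally, an *aggregate Markov model with the reset property* [1] is the first coordinate of a time-inhomogeneous Markov chain on $\mathcal J\times\{1,\dots,d\}$ of the following kind. For $j\neq i$, the rate from $(i,a)$ to $(j,a')$ is $\beta^a_{ij}(t)\,\pi_j(t)_{a'}$, where $\pi_j(t)$ is a probability vector. The next statement proves Conjecture 4.7 of [1]. An analogue for infinite-state chains was obtained in [3].

**Theorem 3.** On any finite horizon, every nonexplosive semi-Markov process on $\mathcal J$ with absolutely continuous sojourn distributions is a total variation limit of aggregate Markov models with the reset property and smooth rates.

## 2. A sector inequality

Call $(\alpha,Q)$ *regular* if $Q$ is invertible and all entries of
$$\omega=\alpha(-Q)^{-1}=\int_0^\infty\mu_t\,dt$$
are positive. Regular pairs are dense. Fix one, give $\mathbb C^n$ the inner product $\langle u,v\rangle=\sum_x\omega_xu_x\bar v_x$, and put
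$$M=-Q,\qquad S=\tfrac12(M+M^*),\qquad b=M\mathbf 1.$$

Add a vertex $0$, and set $u_0=0$ for every vector $u$. For distinct $x,y\ge1$ define
$$w(x,y)=\omega_xQ_{xy},\qquad w(x,0)=\omega_xb_x,\qquad w(0,y)=\alpha_y.$$
Since $\omega Q=-\alpha$, inflow equals outflow at every vertex, so $w$ is a circulation. Hence
$$\langle Mu,u\rangle=\sum_{x,y}w(x,y)(u_x-u_y)\bar u_x,\qquad E(u):=\langle Su,u\rangle=\frac12\sum_{x,y}w(x,y)|u_x-u_y|^2.\tag{1}$$
Every state leads to $0$, so $S$ is positive definite. Let
$$H=S^{-1/2}MS^{-1/2},$$
with singular values $\sigma_1\ge\dots\ge\sigma_n$. Cohen et al. [6] used cycle decompositions to show that $\sum\sigma_j^2=O(n^2)$. We need a stronger statement.

**Lemma 4.** For all $j$, $\sigma_j\le 8n/j$. Consequently $\|\wedge^kH\|\le(8n)^k/k!$.

*Proof.* Traces and eigenvalues of Hermitian forms will be taken relative to $E$. The form $|u_x-u_y|^2$ has trace
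$$\rho(x,y)=\sup_{u\neq0}|u_x-u_y|^2/E(u).$$
This is the effective resistance in the network with energy $E$, so it satisfies the triangle inequality [8]. Taking the trace of $E$ in (1) gives Foster's identity
$$\sum_{x,y}w(x,y)\rho(x,y)=2n.\tag{2}$$

Write $w$ as a sum of simple directed cycles $\mathcal C$ with weights $w_{\mathcal C}>0$. Fix $1\le j\le n$ and put $p=j/(2n)$. Form a random set $U$ by including each vertex independently with probability $p$.

For $x\in\mathcal C$, let $x^{\mathcal C}$ be the first vertex of $U$ at or after $x$ along $\mathcal C$. If $\mathcal C$ misses $U$, let $x^{\mathcal C}$ be a fixed base vertex of $\mathcal C$. Define
$$W(u)=\sum_{\mathcal C}w_{\mathcal C}\sum_{x\in\mathcal C}|u_x-u_{x^{\mathcal C}}|^2.$$

Suppose that $u$ vanishes on $U$. Then $u_{x^{\mathcal C}}$ is constant along each cycle, and the increments of $u$ around a cycle sum to zero. Therefore
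$$\langle Mu,u\rangle=\sum_{\mathcal C}w_{\mathcal C}\sum_{(x,y)\in\mathcal C}(u_x-u_y)\overline{(u_x-u_{x^{\mathcal C}})},$$
and Cauchy–Schwarz gives
$$|\langle Mu,u\rangle|^2\le2E(u)W(u).\tag{3}$$

To estimate $\operatorname{tr}W$, bound $\rho(x,x^{\mathcal C})$ by the sum of $\rho$ over the edges of the arc from $x$ to $x^{\mathcal C}$. That arc uses an edge $(y,y')$ only if all vertices from $x$ to $y$ avoid $U$. So the expected number of arcs of $\mathcal C$ using a given edge is at most $\sum_{l\ge1}(1-p)^l<1/p$. By (2),
$$\mathbb E\operatorname{tr}W<2n/p.$$

The form $W$ has at most $p^2\operatorname{tr}W/2$ eigenvalues above $2/p^2$. Require $u$ to vanish on $U$ and to be $E$-orthogonal to the corresponding eigenvectors. The expected number of constraints is less than $pn+pn=j$. By (3), there is therefore a subspace of codimension at most $j-1$ on which
$$|\langle Mu,u\rangle|\le(2/p)E(u)=(4n/j)E(u).$$

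Now $H=I+iA$ with $A$ self-adjoint, so the singular values of $H$ are the numbers $|1+ia|$, with $a$ an eigenvalue of $A$. Consider the span of the eigenvectors with $a\ge0$ and $|1+ia|>4n/j$. Every nonzero $v$ in it satisfies $|\langle Hv,v\rangle|>(4n/j)\|v\|^2$. Substituting $v=S^{1/2}u$ shows that this span has dimension at most $j-1$. The same holds for $a<0$. Thus $\sigma_{2j-1}\le4n/j$, which implies the lemma. ∎

**Proof of Theorem 2(c).** First let $(\alpha,Q)$ be regular, and choose $k$ eigenvalues $\lambda_1,\dots,\lambda_k$ of $M$. By Schur's theorem there is an isometry $X:\mathbb C^k\to\mathbb C^n$ such that $X^*MX$ is triangular with this diagonal. Lemma 4 and Hadamard's inequality give
$$\prod_j|\lambda_j|=|\det X^*MX|\le\|\wedge^kH\|\det(X^*SX)\le\Big(\frac{8en}{k}\Big)^k\prod_j\operatorname{Re}\lambda_j.$$
By continuity, the inequality between the outer terms holds for every subgenerator. For the eigenvalues in (c) it yields $k\le8e\theta n\le 22\,\theta n$. ∎

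## 3. Gaussian decay of widths

**Proposition 5.** Let $(\alpha,Q)$ be regular, and let $x_t=e^{-tM}x$ or $x_t=e^{-tM^*}x$. For $k\ge1$ and $0<h\le1$,
$$\min_{\dim V\le k}\int_h^{h+1}\operatorname{dist}(x_t,V)^2\,dt\le \exp\Big(-\frac{hk^2}{40n}\Big)\int_0^1\|x_t\|^2dt.$$

*Proof.* Since $H$ and $H^*$ have the same singular values, it suffices to treat $M$.

For a positive semidefinite operator $A$ of finite rank, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$, put
$$e_j(A)=\operatorname{tr}\wedge^jA,\qquad r_k(A)=\sum_{j>k}\lambda_j,\qquad\Psi(A)=(k!\,e_k(A))^{1/k}.$$
Thus $e_j$ is the $j$th elementary symmetric function of the eigenvalues. We use three facts.

- **(A1)** For $0\le j\le k$, we have $(j+1)e_{j+1}\ge r_ke_j$. Indeed, $(j+1)e_{j+1}=\sum_{|I|=j}\big(\prod_{i\in I}\lambda_i\big)\sum_{l\notin I}\lambda_l$. The same identity gives $r_k\le\Psi\le\operatorname{tr}$.
- **(A2)** If $P$ is an orthogonal projection of codimension one, then $e_{k+1}(A)\le\operatorname{tr}(A)\,e_k(PAP)$. Indeed, interlacing gives $e_k(PAP)\ge e_k(\lambda_2,\lambda_3,\dots)$.
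- **(A3)** For positive semidefinite $A$ and $B$, we have $\Psi(A+B)\ge\Psi(A)+\Psi(B)$. This is the Marcus–Lopes inequality [10].

Define $\Phi_t:L^2(0,1)\to\mathbb C^n$ by $\Phi_tg=\int_0^1g(v)x_{t+v}\,dv$, and set
$$G_t=\Phi_t^*\Phi_t,\qquad F_t=\Phi_t^*S\Phi_t.$$
Then $G_t'=-2F_t$ and $\operatorname{tr}G_t=\int_t^{t+1}\|x_v\|^2dv$. By the singular value decomposition, the minimum in the proposition equals $\delta:=r_k(G_h)$. We may assume that $\operatorname{tr}G_0=1$ and $\delta>0$. In particular $k<n$.

Let $P$ project onto the functions of mean zero, and let $Jg(v)=\int_0^vg$. The operator $JP$ sends $\cos(\pi jv)$ to $\sin(\pi jv)/(\pi j)$ for $j\ge1$, so $\|\wedge^k(JP)\|=1/(\pi^kk!)$.

The function $JPg$ vanishes at both endpoints. Integration by parts therefore gives $\Phi_tP=M\Phi_tJP$. With $Y=S^{1/2}\Phi_t$, we obtain the key identity
$$PG_tP=P\,Y^*HY\,JP.$$
Take the trace of the $k$th exterior power. Since $\|\wedge^kY\|_{HS}^2=e_k(F_t)$, Lemma 4 gives
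$$e_k(PG_tP)\le\frac{(8n)^k}{\pi^k(k!)^2}\,e_k(F_t)\le\Big(\frac{20n}{k^2}\Big)^ke_k(F_t).\tag{4}$$

For $0\le t\le h$ we have $G_h\le G_t\le G_0$. Thus $r_k(G_t)\ge\delta$ and $\operatorname{tr}G_t\le1$. By (A1) and (A2),
$$e_k(PG_tP)\ge e_{k+1}(G_t)\ge\frac{\delta}{k+1}\,e_k(G_t)\ge 2^{-k}\delta\,e_k(G_t).\tag{5}$$

The function $\Psi(G_t)$ is positive, hence smooth, on $[0,h]$. Apply (A3) to $G_t=G_{t+\varepsilon}+2\int_t^{t+\varepsilon}F_v\,dv$ and let $\varepsilon\downarrow0$. Together with (4) and (5), this gives
$$-\frac d{dt}\Psi(G_t)\ge2\Psi(F_t)\ge\frac{k^2\delta^{1/k}}{20n}\,\Psi(G_t).$$
Since $\delta\le\Psi(G_h)$ and $\Psi(G_0)\le1$,
$$\delta\le\exp\Big(-\frac{hk^2\delta^{1/k}}{20n}\Big).$$
If $\delta^{1/k}\ge1/2$, the proposition follows. Otherwise $\delta<2^{-k}\le e^{-hk^2/(40n)}$, because $k<n$. ∎

Define $a_t(x)=\mu_t(x)/\omega_x$. Then $\langle u,a_t\rangle=\mu_tu$, so $a_t=e^{-tM^*}a_0$.

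**Lemma 6.** For a regular pair and $k\ge1$, there is a subspace $V\subset\mathbb R^n$ with $\dim V\le k$ and
$$\operatorname{dist}(a_t,V)\le2n\,e^{-k^2/(320n)}\qquad(1/2\le t\le1).$$

*Proof.* Since $\mu_t(x)\le1$, we have $\int_0^\infty\|a_t\|^2dt\le n$. Proposition 5 with $h=1/4$ gives a subspace $V$ with
$$\int_{1/4}^{5/4}\operatorname{dist}(a_t,V)^2dt\le n\,e^{-k^2/(160n)}.$$
It can be chosen real because $a_t$ is real.

To pass to a uniform bound we use a standard argument for translation-invariant spaces; compare [5]. The functions $g(t)=\langle a_t,u\rangle$ on $\mathbb R$ form such a space, of dimension at most $n$. Let $(g_i)$ be a basis of it that is orthonormal in $L^2(0,1/4)$. At some point of $[0,1/4]$ we have $\sum|g_i|^2\le4n$. Cauchy–Schwarz and translation then give
$$|g(t)|^2\le4n\int_{t-1/4}^{t+1/4}|g|^2$$
for every $t$ and every such $g$. Sum this over an orthonormal basis of vectors $u$ in $V^\perp$. ∎

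**Proof of Theorem 2(a).** Rescale time so that $T=1/2$, and delete the states that cannot be reached from the support of $\alpha$. The pair $(\alpha,Q-I)$ is then regular. Its weights satisfy $\sum\omega_x\le1$, so $\sum\omega_x|u_x|\le\|u\|$. In terms of this pair, the original law is $\mu_t(x)=e^t\omega_xa_t(x)$. Apply Lemma 6 and use $2e<6$. ∎

**Proof of Theorem 2(b).** By continuity we may assume regularity. Both $\alpha$ and $(\omega_xb_x)_x$ are probability vectors. Jensen's inequality and (1) therefore give
$$|\langle u,a_0\rangle|^2\le2E(u),\qquad|\langle u,b\rangle|^2\le2E(u).$$

Let $x_t$ be either $a_t$ or $b_t=e^{-tM}b$. Along either semigroup, $\frac{d}{dt}\|u_t\|^2=-2E(u_t)$. Hence $\int_0^\infty|\langle u,x_t\rangle|^2dt\le\|u\|^2$, and so $\|G_t\|\le1$.

Put $\vartheta(t)=\operatorname{tr}G_t\le n$. Proposition 5, applied with initial vector $x_h$, gives
$$\vartheta(2h)\le k+r_k(G_{2h})\le k+e^{-hk^2/(40n)}\vartheta(h)\qquad(0<h\le1).$$
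Take $k=\lceil\sqrt{40n/h}\,\rceil\le7.4\sqrt{n/h}$. The finite number $A=\sup_{0<t\le2}\sqrt t\,\vartheta(t)$ then satisfies
$$A\le7.4\sqrt{2n}+(\sqrt2/e)A,$$
so $A\le22\sqrt n$.

Since $\|x_t\|$ is nonincreasing, $\|x_2\|^2\le\vartheta(1)\le22\sqrt n$. Therefore $f(4)=\langle b_2,a_2\rangle\le22\sqrt n$. Rescaling time proves (b). ∎

**Optimality.** For the Erlang density of order $n$, $\sup_t tf(t)\sim\sqrt{n/(2\pi)}$. The directed $n$-cycle has eigenvalues with $|\operatorname{Re}\lambda|/|\lambda|=\sin(\pi j/n)$ for $1\le j<n$. These examples match (b) and (c).

For (a), suppose that $m=\lfloor n/(k+1)\rfloor\ge3$. Take $k+1$ disjoint directed $m$-cycles, and start at vertex $0$ of a uniformly chosen one. Run the $j$th cycle at rate $2\pi j/\sin(2\pi/m)$. Its first Fourier mode has frequency $2\pi j$ and damping $2\pi j\tan(\pi/m)$. Add killing to make all dampings equal to the largest, $\beta\le Ck^2/n$.

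Taking these Fourier coefficients is a contraction $\ell^1\to\ell^2$, and it maps $\mu_t$ to
$$(k+1)^{-1}e^{-\beta t}(e^{2\pi ijt})_{1\le j\le k+1}.$$
By orthogonality on $[1,2]$, every $k$-dimensional space incurs an error of at least $e^{-2\beta}/(k+1)$ somewhere on that interval.

## 4. The lower bound in Theorem 1

Call a real sequence *$k$-recurrent* if it satisfies $y_{j+k}=\sum_{i<k}c_iy_{j+i}$ for some real constants $c_i$. For an integer $K$, put
$$h=\frac1{2K},\qquad t_j=\frac12+jh,\qquad I_j=(t_j,t_j+h/2]\qquad(0\le j<K).$$

**Lemma 7.** Let $\tau'$ be the first exit time from $i_0$ of a process in $\mathcal M_n$. For every $k\ge1$ there is a $k$-recurrent sequence $y$ with
$$|\mathbb P(\tau'\in I_j)-y_j|\le6nKe^{-k^2/(320n)}\qquad(0\le j<K).$$

*Proof.* We have $\mathbb P(\tau'>t)=\alpha e^{tQ}\mathbf 1$ for a subgenerator $Q$ of size at most $n$ and a subprobability vector $\alpha$. By scaling, assume that $\alpha$ has mass one. As before, delete unreachable states and work with the regular pair $(\alpha,Q-I)$. Then
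$$\mathbb P(\tau'\in I_j)=e^{t_j}\langle a_{t_j},v\rangle,\qquad v=(I-e^{hQ/2})\mathbf 1,\qquad\|v\|\le1.$$

Let $\Pi$ be the orthogonal projection onto the space $V$ of Lemma 6. Put $\tilde a_j=(\Pi e^{-hM^*})^j\Pi a_{1/2}$. Since $\Pi e^{-hM^*}$ is a contraction,
$$\|a_{t_j}-\tilde a_j\|\le\operatorname{dist}(a_{t_j},V)+\|a_{t_{j-1}}-\tilde a_{j-1}\|.$$
Hence $\|a_{t_j}-\tilde a_j\|\le2nKe^{-k^2/(320n)}$. The sequence $y_j=e^{t_j}\langle\tilde a_j,v\rangle$ is $k$-recurrent by the Cayley–Hamilton theorem. ∎

**Lemma 8.** There is an absolute integer $B$ with the following property. If $K=B^2k$ and $z\in\mathbb R^K$, then some $\xi\in\{\pm1\}^K$ differs from $(\operatorname{sgn}(y_j-z_j))_{j<K}$ in at least $K/4$ places, for every $k$-recurrent $y$. Here $\operatorname{sgn}0=-1$.

*Proof.* Let $\chi$ be the characteristic polynomial of the recurrence. The linear functional on polynomials defined by $\ell(X^j)=y_j$ vanishes on multiples of $\chi$. For $0\le i<B$, let $p_i$ and $q_i$ be the remainders of $X^{ki}$ and $X^{kBi}$ modulo $\chi$.

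Write $j=j_0+kj_1+kBj_2$, with $j_0<k$ and $j_1,j_2<B$. Then
$$y_j=\ell(X^{j_0}p_{j_1}q_{j_2}),$$
and the polynomial on the right has degree less than $3k$. Thus $y_0,\dots,y_{K-1}$ are values of fixed cubic polynomials in $\nu=(2B+3)k$ variables. These variables are the coefficients of the $p_i$ and $q_i$, together with $y_0,\dots,y_{3k-1}$.

Warren's theorem [15] says that $K\ge\nu$ real polynomials of degree at most $d$ in $\nu$ variables have at most $(4edK/\nu)^\nu$ sign patterns without zeros. The same bound holds with our convention for zeros, as one sees by subtracting a sufficiently small positive constant from each polynomial. For large $B$, the number of our patterns is therefore at most
$$\Big(\frac{12eB^2}{2B+3}\Big)^{(2B+3)k}<e^{K/8}.$$
By Hoeffding's inequality, a uniformly random $\xi$ differs from a given pattern in fewer than $K/4$ places with probability at most $e^{-K/8}$. A union bound finishes the proof. ∎

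Since $\Delta_n$ is nonincreasing in $n$, it suffices to treat large $n$. Set
$$k=\big\lceil\sqrt{320(s+4)\,n\log n}\,\big\rceil,\qquad K=B^2k\le n.$$
Let $d$ be the number of allowed transitions out of $i_0$. Put $z_j=\int_{I_j}de^{-du}\,du$, and take $\xi$ from Lemma 8.

Fix $\varphi\in C_c^\infty(0,1)$ with $\varphi(1/2)=1$. For a small constant $\eta>0$, define
$$g(u)=\eta h^{s+1}\sum_{j<K}\xi_j\,\varphi\Big(\frac{u-t_j}h\Big),\qquad\bar F(u)=e^{-du}-g(u).$$
Give each allowed transition out of $i_0$ the intensity
$$-\frac{\bar F'}{d\,\bar F}=1+\frac{g'+dg}{d\,\bar F},$$
and give all other allowed transitions intensity $1$. The functions $g$ and $g'$ are supported in $[1/2,1]$ and have $C^s$ norm at most $C\eta$. So for a fixed small $\eta$, the resulting process $Z$ belongs to $\mathcal S^s_{\rm hom}$. Its first exit time $\tau$ satisfies
$$\mathbb P(\tau\in I_j)=z_j+\eta h^{s+1}\xi_j.$$

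Let $Y\in\mathcal M_n$, and take $y$ from Lemma 7. The error in that lemma is at most $6n^{-s-2}$, which is at most $\eta h^{s+1}/2$ for large $n$. At each of the at least $K/4$ indices with $\operatorname{sgn}(y_j-z_j)\ne\xi_j$, we therefore have
$$|\mathbb P(\tau\in I_j)-\mathbb P(\tau'\in I_j)|\ge\eta h^{s+1}/2.$$
The intervals $I_j$ are disjoint, so
$$d_{TV}(Z,Y)\ge\eta h^s/32\ge c\,(n\log n)^{-s/2}.$$
This proves both lower bounds. ∎

## 5. The upper bounds in Theorem 1

### Poisson deconvolution

Suppose $Z$ enters $i$ at time $r$. The density of leaving for $j$ after duration $u$ is
$$q_{ij}(r,u)=\lambda_{ij}(r+u,u)\exp\Big(-\int_0^u\sum_{j'}\lambda_{ij'}(r+v,v)\,dv\Big).$$
Only pairs $(i,j)\in\mathcal E$ are considered, and we often omit the indices. For $r,u\in[0,2]$,
$$q_{ij}(r,u)\ge c,\qquad\sum_j\int_0^2q_{ij}(r,v)\,dv\le1-c.\tag{6}$$

If another semi-Markov process $\tilde Z$ starts in $i_0$ and has sojourn densities $\tilde q$, then
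$$d_{TV}(Z,\tilde Z)\le C\max_{i,j}\sup_{[0,1]^2}|q_{ij}-\tilde q_{ij}|.\tag{7}$$
To see this, couple successive sojourns, censored at time $1$, until the first disagreement. The expected number of sojourns of $Z$ begun by time $1$ is at most $1+R|\mathcal J|$.

The $C^s$ norm of $q$ on $[-1,3]^2$ is at most $C$. Cut $q$ off smoothly outside $[0,2]^2$ and extend it $2\pi$-periodically. Jackson's theorem gives real trigonometric polynomials $q^K$, of degree at most $K$ in each variable, within $CK^{-s}$ of this extension in the uniform norm.

For integers $a,b\ge0$, write $P_a(x)=e^{-x}x^a/a!$ and
$$D_\gamma g(a,b)=\big[(1+\partial_r/\gamma)^a(1+\partial_u/\gamma)^bg\big](0,0).$$

**Lemma 9.** Let $g$ be a trigonometric polynomial of degree at most $K$ in each variable, and let $\gamma\ge5K$ be an integer.

(i) For all $a,b$,
$$|D_\gamma g(a,b)-g(a/\gamma,b/\gamma)|\le(e^{(a+b)K^2/\gamma^2}-1)\|g\|_\infty.$$

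(ii) For $r,u\in[0,1]$,
$$\Big|g(r,u)-\sum_{a,b<2\gamma}P_a(\gamma r)P_b(\gamma u)D_\gamma g(a,b)\Big|\le2e^{-\gamma/4}\|g\|_\infty.$$

(iii) Put $s'=\min(s,1)$. If $K$ is a power of two and $K^2\le\frac{s'}{16}\gamma\log\gamma$, then for $a,b<2\gamma$,
$$|D_\gamma q^K(a,b)-q(a/\gamma,b/\gamma)|\le C(\gamma^{-s'/4}+K^{-s}).$$

*Proof.* (i) By Bernstein's inequality, each partial derivative $\partial$ has norm at most $K$ on these polynomials. Hence
$$\|(1+\partial/\gamma)e^{-\partial/\gamma}-1\|\le\sum_{l\ge2}\frac{l-1}{l!}\Big(\frac K\gamma\Big)^l\le\frac{K^2}{\gamma^2}.$$
Multiply $a+b$ such operators, and note that $e^{\partial/\gamma}$ is translation by $1/\gamma$.

(ii) The sum over all $a,b\ge0$ equals $g(r,u)$, because $\sum_aP_a(\gamma r)(1+i\theta/\gamma)^a=e^{i\theta r}$. By (i), $|D_\gamma g(a,b)|\le e^{(a+b)/25}\|g\|_\infty$. Using $1_{\{a\ge2\gamma\}}\le2^{a-2\gamma}$, the terms with $a\ge2\gamma$ contribute at most
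$$\exp\big(\gamma(3e^{1/25}-2-2\log2)\big)\|g\|_\infty\le e^{-\gamma/4}\|g\|_\infty.$$
The same holds for the terms with $b\ge2\gamma$.

(iii) Write $q^K$ as the sum of $q^L-q^{L/2}$ over $L=1,2,4,\dots,K$, with $q^{1/2}=0$. Apply (i) to each term and use $e^x-1\le e^x\min(1,x)$. The errors sum to at most
$$C\gamma^{s'/4}\sum_LL^{-s'}\min(1,4L^2/\gamma)\le C\gamma^{-s'/4}.$$
Finally, $|q^K-q|\le CK^{-s}$ on $[0,2]^2$. ∎

### Time-homogeneous targets

Let $\gamma$ be a large integer, and let $K$ be the largest power of two allowed in (iii). By (6) and (iii), the numbers
$$p_{ij}(b)=\gamma^{-1}D_\gamma q^K_{ij}(0,b),\qquad b<2\gamma,$$
are nonnegative, and their sum over $j$ and $b$ is at most one.

On entering $i$, choose $(j,b)$ with probability $p_{ij}(b)$. Wait for $b+1$ ticks of a Poisson clock of rate $\gamma$, and then jump to $j$. With the remaining probability, stay in $i$ forever.

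Recording $i$, $j$ and the number of remaining ticks gives a Markov chain with at most $2\gamma|\mathcal J|^2+|\mathcal J|$ states. Its sojourn density is $\sum_bp_{ij}(b)\gamma P_b(\gamma u)$. By (ii) with $r=0$, and by (7), the error is at most $CK^{-s}\le C(\gamma\log\gamma)^{-s/2}$. This proves Theorem 1(a). ∎

### Time-inhomogeneous targets

Running accurate clocks for both time and duration would square the number of states. We avoid this by choosing the accuracy at random, so that two accurate clocks are rarely needed together. The dyadic mixture is in the spirit of Bernoulli factories [11], and the truncation is that of sparse grids.

**Step 1: a mixture of clocks.** Let $N$ be a large power of two, and let $K_*$ be a power of two in $[\log N,2\log N)$. The *levels* are $K=K_*,2K_*,\dots,N$. Define
$$g^K=q^K-q^{K/2}+C_1K^{-s}\quad(K>K_*),\qquad g^{K_*}=q^{K_*}-C_1\sum_{K>K_*}K^{-s}.$$
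Then $\sum_Kg^K=q^N$. By (i), we can fix $C_1$ so that
$$0\le D_{K^2}g^K(a,b)\le2C_1K^{-s}\qquad(K>K_*,\ a,b<2K^2).$$

Put $w_K=4|\mathcal J|C_1K^{-s}$ for $K>K_*$, and $w_{K_*}=1-\sum_{K>K_*}w_K$. Set
$$p^K_{ij}(a,b)=\frac{D_{K^2}g^K_{ij}(a,b)}{w_KK^2}\,1_{\{a,b<2K^2\}}.$$
These numbers are nonnegative, and their sum over $j$ and $b$ is at most one. For $K>K_*$ this is immediate. For $K=K_*$ and large $N$, it follows from (6), (iii) and $w_{K_*}\to1$.

Define a semi-Markov process $\tilde Z$ as follows. On entering $i$ at time $r$:

1. Draw $K\sim w$, and then $a\sim\operatorname{Poisson}(K^2r)$.
2. Draw $(j,b)$ with probability $p^K_{ij}(a,b)$. With the remaining probability, stay in $i$ forever.
3. Jump to $j$ after $b+1$ ticks of rate $K^2$.

By (ii), its sojourn densities equal $q^N+O(e^{-K_*^2/4})$ on $[0,1]^2$. By (7), $d_{TV}(Z,\tilde Z)\le CN^{-s}$.

**Step 2: removing calendar time.** Put $m=\lceil\log N\rceil$, and let $K_1,\dots,K_m$ be the independent levels of the first $m$ sojourns. For $0\le l\le m$, set
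$$L_l=\max(K_*,K_{l+1},\dots,K_m),\qquad\Gamma_l=(m-l)L_l^2.$$
Then $\Gamma_{l-1}\ge K_l^2+\Gamma_l$.

The pairs $(K_1,L_1),\dots,(K_l,L_l)$ carry the same information as $(K_1,\dots,K_l,L_l)$. Given them, the law of the next pair depends only on $l$ and $L_l$. So the pairs can be sampled successively while remembering only the current one.

Maintain a counter of $A$ tokens, initially empty. During sojourn $l$, tokens arrive at rate $\Gamma_l$. At the start of sojourn $l$, each existing token is independently

- *used* with probability $K_l^2/\Gamma_{l-1}$,
- *kept* with probability $\Gamma_l/\Gamma_{l-1}$,
- discarded otherwise.

Take $a$ in Step 1 to be the number of used tokens.

We claim that if sojourn $l$ starts at time $r$, then, conditionally on all levels and on the preceding durations and destinations, the counter before splitting is $\operatorname{Poisson}(\Gamma_{l-1}r)$. This is true for $l=1$. If it holds for $l$, the used and kept counts are independent Poisson variables with means $K_l^2r$ and $\Gamma_lr$. The duration $u$ and the destination depend only on the used count and fresh randomness. Given them, the counter at the end of the sojourn is $\operatorname{Poisson}(\Gamma_l(r+u))$. This proves the claim.

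The construction therefore reproduces the first $m$ sojourns of $\tilde Z$ exactly. It is a time-homogeneous Markov chain whose state consists of $l,i,j,K_l,L_l,A$ and the number of remaining ticks.

**Step 3: truncation.** Freeze the chain in its current state of $\mathcal J$ as soon as sojourn $m+1$ begins, or $K_lL_l>N$, or $A>2mL_l^2$. The number of states is then at most
$$Cm^2\sum_{KL\le N}K^2L^2\le CN^2(\log N)^3,$$
where the sum runs over pairs of levels.

We bound the probability of each cause of freezing before time $1$. The first has probability at most $C^m/m!+CN^{-s}\le CN^{-s}$, by comparison with $Z$. The third has probability at most $me^{-K_*^2/4}$. Indeed, at the end of sojourn $l$, or at time $1$ if that is earlier, the counter is conditionally Poisson with mean at most $mL_l^2$.

For the second, $K_l$ and $L_l$ are independent, with
$$\mathbb P(K_l=K)\le C(K_*/K)^s,\qquad\mathbb P(L_l=L)\le Cm(K_*/L)^s.$$
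Its probability is therefore at most
$$Cm^2K_*^{2s}\sum_{KL>N}(KL)^{-s}\le CN^{-s}(\log N)^{3+2s}.$$
Taking $N\asymp n^{1/2}(\log n)^{-3/2}$ proves Theorem 1(b). ∎

## 6. Proof of Theorem 3

Rescale the horizon to $1$. Given $\varepsilon>0$, choose $m$ so that $Z$ has at least $m$ jumps in $[0,1]$ with probability less than $\varepsilon$. Fix $\delta\in(0,1)$.

For a sojourn in $i$ starting at time $r$, let $\nu_{i,r}$ be the joint law of its exit time, in calendar time, and its destination. We use an extra point $*$ for no exit by time $1$.

Consider all laws on this space that are absolutely continuous away from $*$. Choose a sequence $(\nu_i^a)_{a\ge1}$ that is dense among them in total variation, where each $\nu_i^a$ has smooth densities and positive mass at $*$. Each $\nu_i^a$ is generated, from time $0$, by smooth hazards $\beta^a_{ij}(t)$ on $[0,1]$.

Let $a_i(r)$ be the first index $a$ with $d_{TV}(\nu_i^a,\nu_{i,r})\le\delta$. This is a measurable function of $r$. For that index, $\nu_i^a$ gives mass at most $\delta$ to exits by time $r$. Hence running the hazards $\beta^a_{ij}$ from time $r$ produces a law within $2\delta$ of $\nu_{i,r}$.

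Let $\rho_i(A)$ be the expected number of sojourns, among the first $m$ of $Z$, that start in $i$ at a time in $A\subset[0,1]$. This is a finite Borel measure. So for some $d$ there are disjoint compact sets
$$C_{i,a}\subset\{r:a_i(r)=a\},\qquad a\le d,$$
whose union misses $\rho_i$-mass at most $\delta$. Choose a smooth probability vector $\pi_i(r)$ that equals the $a$th unit vector on $C_{i,a}$.

Take the aggregate model with rates $\beta^a_{ij}(t)\pi_j(t)_{a'}$, initial microstate law $\pi_{i_0}(0)$, and no transitions inside a state of $\mathcal J$. It has the reset property. Coupling it with $Z$ one sojourn at a time bounds the total variation distance by
$$\varepsilon+|\mathcal J|\delta+2m\delta.$$
Let $\delta\to0$ and then $\varepsilon\to0$. ∎
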